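\documentclass[10pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,amsthm}
\usepackage[hmarginratio=2:2]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pK}{\mathfrak p}
\newcommand{\bb}{\mathbf b}
\newcommand{\SuL}{\mathcal O^*_{L,S_L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Norm}{\operatorname{Norm}}

\begin{document}

\title{An elementary proof that the elliptic curves with prescribed primes of bad reduction can be computed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the elliptic curves over a number field $K$ with good reduction outside a
finite set of primes $S$ can be computed by solving $S$--unit equations. No bound for linear forms in
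logarithms is used. We bound the solutions of the $S$--unit equation directly, by the box principle,
the binomial theorem and one determinant.
\end{abstract}

\section{Introduction}

Fix a number field $K$ and a finite set $S$ of prime ideals of $K$. Shafarevich proved that the
elliptic curves over $K$ with good reduction outside $S$ form finitely many isomorphism classes.
Coates \cite{Coa70} made this effective over $\QQ$, Cremona and Lingham \cite{CL07} reduced the
computation over any $K$ to a search for $S$--integral points, and von K\"anel \cite{vK14} gave
effective bounds which also cover hyperelliptic curves. The main result of Koutsianas \cite{Kou15}
is an algorithm for the problem, and it is the result we prove again here.

\begin{theorem}\label{Main}
There is an algorithm which, given any $K$ and $S$, terminates and returns one equation for each
$K$--isomorphism class of elliptic curves over $K$ with good reduction outside $S$.
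\end{theorem}

Following a suggestion of Elkies, \cite{Kou15} works with the Legendre invariant $\lambda$, from which
the $j$--invariant is obtained as
$$j=J(\lambda):=2^8\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.$$
We keep the three steps of that algorithm:
\begin{itemize}
\item List the fields $L$ which can occur as 2--division fields.
\item In each $L$ solve the $S$--unit equation
\begin{equation}\label{Unit}
\lambda+\mu=1.
\end{equation}
\item For each solution with $J(\lambda)\in K$ find the curves with this invariant.
\end{itemize}
The first and the last step are routine. The depth of the theorem lies in the second, which needs a
computable bound for the solutions of (\ref{Unit}). In \cite{Kou15} this bound is imported from the
theory of linear forms in complex and $p$--adic logarithms (see \cite{EG15}).

Several other routes to such a bound are known. Bombieri \cite{Bom93} and Bombieri--Cohen
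\cite{BC97,BC03} use an equivariant Thue--Siegel method. Bugeaud \cite{Bug98} and Bilu--Bugeaud
\cite{BB00} showed that linear forms in two logarithms are enough. This is the closest earlier work.
It still rests on a complex estimate \cite{Lau94,LMN95} and a separate $p$--adic one \cite{BL96}.
Calegari, Dimitrov and Tang \cite{CDT25} outline a proof by arithmetic holonomy bounds, and they remark
that no easy path to the underlying inequality was known. Pasten's recent proof of Shafarevich's
theorem \cite{Pas26} uses the Demjanenko--Manin method and $p$--divisible groups, and it does not
claim to give an algorithm.

We prove the bound from the unit theorem and the product formula alone (Theorem \ref{Approx}). Its
ingredients have a history. Approximating a large unit by a power of a small one is an idea of Stark
and Bombieri (see \cite[\S1]{CDT25}). Our determinant is an interpolation determinant for Schneider's
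method, as introduced by Laurent \cite{Lau94}, and it is written with Feldman's binomial polynomials
\cite{Fel71}. Lemma \ref{Rank} is the smallest case of the elimination used in zero estimates such as
that of \cite{LMN95}. That numbers close to $1$ give better estimates goes back to Shorey
\cite{Sho74}.

The simplification, which we have not seen elsewhere, comes from letting the box principle do two
jobs. It gives a unit $\eta$ which points in the direction of the unknown solution and is also very
close to $1$. We then need only the functions $z^k$ and $z^k\eta^z$, and no higher power of $\eta^z$.
As a result the zero estimate is a comparison of two leading coefficients, and the analytic estimate
is the binomial theorem. Finite and infinite places are treated together, and no Siegel lemma, Schwarz
lemma or $p$--adic logarithm occurs. The price is a bound much larger than those of Baker's theory. We
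make no claim about running time, and the devices which \cite{Kou15} uses to accelerate the search are
not needed here.

Section \ref{Notation} sets up the notation and Section \ref{Fields} finds the 2--division fields.
Section \ref{Solve}, which can be read on its own, contains the new argument. In Section \ref{Curves}
we prove the Galois conditions on $\lambda$ of \cite[Theorems 4.1--4.3]{Kou15} and finish the proof of
Theorem \ref{Main}. Section \ref{Examples} has two examples.

\section{Notation and basic definitions}\label{Notation}

We write $S^{(n)}$ for the union of $S$ and the primes dividing $n$, and $\mathcal O_{K,S}$ for the ring
of $S$--integers. For a number field $M\supseteq K$ we put
$$M(S,n)=\{a\in M^*/M^{*n}: n\mid\ord_\pK(a)\text{ for all primes $\pK$ of $M$ not above $S$}\},$$
and $K(S,6)_{12}$ is the image of $K(S,12)$ in $K(S,6)$. For a finite extension $L/K$, the set of
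primes of $L$ above $S^{(2)}$ is $S_L$, and $\SuL$ is the group of $S_L$--units.

Like \cite{Kou15}, we take for granted the standard algorithms of algebraic number theory
\cite{Coh93,Coh00}. They compute subfields, Galois groups, prime decompositions, generators of
$S$--unit groups and the finite groups $M(S,n)$. We also use Tate's algorithm \cite{Tat75}, which
decides whether a given curve has good reduction at a given prime.

Let $E:Y^2=(X-e_1)(X-e_2)(X-e_3)$ be an elliptic curve over $K$. Its 2--division field is
$L=K(e_1,e_2,e_3)$, and $\Gal(L/K)$ acts faithfully on the three roots. For a numbering of the roots
put
$$\lambda=\frac{e_1-e_3}{e_1-e_2},\qquad\mu=1-\lambda=\frac{e_3-e_2}{e_1-e_2}.$$
Then $j(E)=J(\lambda)$ \cite[III.1.7]{Sil09}. Another equation of this shape changes the roots by an
affine map over $K$, so it changes neither $L$ nor $\lambda$. The next fact is classical.

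\begin{proposition}\label{Legendre}
If $E$ has good reduction outside $S$, then $L/K$ is unramified outside $S^{(2)}$ and
$\lambda,\mu\in\SuL$.
\end{proposition}

\begin{proof}
Let $\pK\notin S^{(2)}$. Completing the square in an equation with good reduction at $\pK$, we may
assume that the $e_i$ are integral and their differences are units at every prime above $\pK$. So
$\lambda$ and $\mu$ are units there. The $e_i$ are distinct modulo such a prime, so its inertia group
fixes them and is trivial.
\end{proof}

\section{Construction of the 2--division fields}\label{Fields}

As in \cite[\S3]{Kou15} we use Kummer theory, but we place all the fields inside a single one.

\begin{theorem}\label{FiniteFields}
For any finite set $\Sigma$ of primes of $K$, the Galois extensions $L/K$ which are unramified outside
$\Sigma$ and whose group embeds in $S_3$ form a finite and computable set.
\end{theorem}

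\begin{proof}
A cyclic extension of prime degree $n$ of a number field $M\supseteq K(\zeta_n)$ has the form
$M(\sqrt[n]a)$. If it is unramified at $\pK$, then $n\mid\ord_\pK(a)$. So if it is unramified outside
$\Sigma$, then $a\in M(\Sigma,n)$. Define the number fields
$$K_1=K\bigl(\zeta_3,\ \sqrt a:a\in K(\Sigma,2)\bigr),\qquad
K_2=K_1\bigl(\sqrt[3]a:a\in K_1(\Sigma,3)\bigr).$$
The subfield of $L$ fixed by $\Gal(L/K)\cap A_3$ has degree at most $2$ over $K$, so it lies in $K_1$.
Hence $LK_1/K_1$ is cyclic of degree $1$ or $3$, and it is unramified outside $\Sigma$. Therefore
$L\subseteq K_2$, and it suffices to test the subfields of $K_2$.
\end{proof}

\section{Solving $S$--unit equations}\label{Solve}

In this section $L$ is any number field and $V$ is a finite set of places of $L$ containing the
infinite ones. For $w\in V$ let $|\cdot|_w$ extend the ordinary or the $p$--adic absolute value of
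$\QQ$, let $d_w=[L_w:\QQ_w]$, and put $D=\sum_{w\in V}d_w$. If $\alpha\neq0$ is integral outside $V$,
the product formula gives
\begin{equation}\label{Product}
\prod_{w\in V}|\alpha|_w^{d_w}\geq1,
\end{equation}
with equality when $\alpha$ lies in the group $U$ of $V$--units. Fix a basis $g_1,\dots,g_r$ of $U$
modulo roots of unity, so that $r=\#V-1<D$. For $\gamma=\zeta g_1^{b_1}\cdots g_r^{b_r}\in U$ we write
$\bb(\gamma)=(b_1,\dots,b_r)$ and $\|\gamma\|=\|\bb(\gamma)\|_\infty$.

Given $\varepsilon>0$, choose an integer $Q\geq6$, not smaller than any rational prime below a place
of $V$, such that
\begin{equation}\label{ChoiceQ}
\sum_{i=1}^r\bigl|\log|g_i|_w\bigr|\leq\log Q\quad(w\in V),\qquad\varepsilon Q\geq56D\log Q.
\end{equation}
Every large $Q$ will do. Note that $|\gamma|_w\leq Q^{\|\gamma\|}$ for $\gamma\in U$ and $w\in V$.

\begin{theorem}\label{Approx}
If $x\in U$ and $|x-1|_v\leq e^{-\varepsilon\|x\|}$ for some $v\in V$, then $\|x\|\leq Q^{35D^2}$.
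\end{theorem}

For the proof put
$$B=\|x\|,\qquad T=\lceil B/Q\rceil,\qquad\delta=Q^{-28D},\qquad R=Q^r(Q^6/\delta)^D,$$
and suppose that $B>Q^{35D^2}$. Since $QR\leq Q^{35D^2}$ we have $T>R$. In particular $T\geq2$, so
$B\geq QT/2$. Together with (\ref{ChoiceQ}) this gives
\begin{equation}\label{Setup}
3T\leq B\leq QT,\qquad|x-1|_v\leq\delta^T\leq\tfrac12.
\end{equation}
We shall build a non--zero determinant which has size at most $Q^{27T^2}$ at every place of $V$ and is
smaller by a factor $\delta^{T^2}$ at $v$. This will contradict (\ref{Product}).

\subsection{The box principle}

\begin{lemma}\label{Box}
There are $\eta\in U$ and an integer $q$ with $1\leq q\leq T$ such that
$$|\eta-1|_v\leq\delta,\qquad\Bigl\|\bb(\eta)-\frac qB\,\bb(x)\Bigr\|_\infty\leq\frac1Q.$$
In particular $\|\eta\|=q$, and so $\eta\neq1$.
\end{lemma}

\begin{proof}
Let $\bb(x)=(b_1,\dots,b_r)$. For $0\leq k\leq R$ put $\eta_k=\prod_ig_i^{\lfloor kb_i/B\rfloor}$, and
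let $s_k\in[0,1)^r$ be the vector of the fractional parts of the $kb_i/B$. Then
$$\log|\eta_k|_v=\frac kB\log|x|_v-\sum_is_{k,i}\log|g_i|_v.$$
As $k\leq B$ and $\frac12\leq|x|_v\leq2$, we get $Q^{-2}\leq|\eta_k|_v\leq Q^2$.

The disc $|z|_v\leq Q^2$ of $L_v$ is covered by at most $(Q^6/\delta)^D$ sets of diameter at most
$\delta/Q^2$. For infinite $v$, enclose it in an interval or a square of side $2Q^2$ and cut each side
into $Q^6/\delta$ equal parts. For $v\mid p$, take the cosets of $p^{a'}\mathcal O_v$ in
$p^{-a}\mathcal O_v$, where $p^a$ and $p^{a'}$ are the least powers of $p$ not below $Q^2$ and
$Q^2/\delta$. There are $p^{(a+a')d_v}\leq(p^2Q^4/\delta)^D$ of them.

Cut also $[0,1)^r$ into $Q^r$ cubes of side $1/Q$. The $R+1$ pairs $(s_k,\eta_k)$ now lie in at most
$R$ boxes, so two of them, with indices $k'<k$, share a box. Then $\eta=\eta_k/\eta_{k'}$ and $q=k-k'$
satisfy both inequalities. Finally, $\|\eta\|$ is an integer within $1/Q$ of $q$.
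\end{proof}

Next we show that many powers of $\eta$ become small after division by a power of $x$.

\begin{lemma}\label{Points}
There are a set $\Omega$ of at least $3T$ integers and units $\gamma_n\in U$, for $n\in\Omega$, such
that every pair $(m,\gamma)$ in
$$P=\{(n,\gamma_n):n\in\Omega\}\cup\{(n+1,\eta\gamma_n):n\in\Omega\}$$
satisfies $0\leq m\leq QT$, $\|\gamma\|\leq5T$ and $\eta^m=\gamma x^i$ for some integer
$0\leq i\leq T$.
\end{lemma}

\begin{proof}
For $0\leq n<B$ write $nq=i_nB+t_n$ with $0\leq t_n<B$. Then $0\leq i_n<q$. Put
$\gamma_n=\eta^nx^{-i_n}$ and $\Omega=\{n:t_n<3T\}$. If $h=\gcd(q,B)$, then $t_n$ takes each multiple
of $h$ in $[0,B)$ exactly $h$ times. At least $3T/h$ of these multiples are less than $3T$, so
$\#\Omega\geq3T$. For $n\in\Omega$ the identity
$$\bb(\gamma_n)=n\Bigl(\bb(\eta)-\frac qB\,\bb(x)\Bigr)+\frac{t_n}B\,\bb(x)$$
gives $\|\gamma_n\|\leq n/Q+t_n\leq4T$, and then $\|\eta\gamma_n\|\leq4T+q\leq5T$.
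\end{proof}

\subsection{The determinant}

Consider the matrix with $3T$ columns which has, for each $(m,\gamma)\in P$, the row
$$\left(\binom m0,\dots,\binom m{2T-1},\ \gamma\binom m0,\dots,\gamma\binom m{T-1}\right).$$

\begin{lemma}\label{Rank}
This matrix has rank $3T$.
\end{lemma}

\begin{proof}
A linear relation between the columns gives $F,G\in L[z]$, not both zero, with $\deg F<2T$, $\deg G<T$
and $F(m)=\gamma G(m)$ for all $(m,\gamma)\in P$. If one of them were zero, the other would vanish on
$\Omega$ and be zero as well. So both are non--zero. The polynomial
$$F(z+1)G(z)-\eta F(z)G(z+1)$$
has degree less than $3T$ and vanishes on $\Omega$, so it is zero. But its leading coefficient is
$1-\eta\neq0$ times the product of those of $F$ and $G$.
\end{proof}

Fix a non--zero $3T\times3T$ minor $\Delta$ of the matrix. It is integral outside $V$.

\begin{lemma}\label{Size}
We have $|\Delta|_w\leq Q^{27T^2}$ for all $w\in V$, and $|\Delta|_v\leq Q^{27T^2}\delta^{T^2}$.
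\end{lemma}

\begin{proof}
For integers $0\leq m\leq QT$ and $k\geq0$, and for any place $w$,
\begin{equation}\label{Binomial}
\left|\binom mk\right|_w\leq\binom mk\leq Q^k\,\frac{T^k}{k!}\leq Q^ke^T\leq Q^{T+k}.
\end{equation}
Also $|\gamma|_w\leq Q^{5T}$ for $(m,\gamma)\in P$ and $w\in V$. So all the entries have absolute value
at most $Q^{8T}$. As $3T\leq Q^T$, we get $|\Delta|_w\leq(3T)!\,(Q^{8T})^{3T}\leq Q^{27T^2}$.

For the second bound we truncate the binomial expansion of $\eta^z$ and put
$$H(z)=\sum_{l=0}^{T-1}\binom zl(\eta-1)^l.$$
Let $(m,\gamma)\in P$ with $\eta^m=\gamma x^i$. By (\ref{Binomial}) and (\ref{Setup}),
\begin{align*}
|\eta^m-H(m)|_v&\leq\sum_{l\geq T}Q^{T+l}\delta^l\leq2Q^{2T}\delta^T,\\
|\eta^m-\gamma|_v&=|\gamma|_v\,|1+x+\dots+x^{i-1}|_v\,|x-1|_v\leq Q^{5T}2^T\delta^T.
\end{align*}
Hence $|\gamma-H(m)|_v\leq Q^{6T}\delta^T$.

For $k<T$ the polynomial $H(z)\binom zk$ has degree less than $2T$, so its values form a linear
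combination of the first $2T$ columns. Without changing $\Delta$ we may therefore replace each entry
$\gamma\binom mk$ of the last $T$ columns by $(\gamma-H(m))\binom mk$. The new entries are at most
$Q^{8T}\delta^T$ at $v$. Expanding the determinant as before, we gain a factor $\delta^T$ from each of
these $T$ columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Approx}]
Inequality (\ref{Product}) for $\alpha=\Delta$ and Lemma \ref{Size} give
$$1\leq Q^{27DT^2}\delta^{T^2}=Q^{-DT^2},$$
which is absurd.
\end{proof}

\subsection{The solutions of $\lambda+\mu=1$}

\begin{theorem}\label{UnitTheorem}
Equation (\ref{Unit}) has finitely many solutions $\lambda,\mu\in U$, and they can be computed.
\end{theorem}

\begin{proof}
We may assume $r\geq1$, since otherwise $U$ is finite. By the unit theorem the matrix
$(\log|g_i|_w)_{i,w}$ has rank $r$. Inverting an $r\times r$ submatrix, we compute $c>0$ such that
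$\max_{w\in V}\bigl|\log|\gamma|_w\bigr|\geq c\|\gamma\|$ for all $\gamma\in U$. Put
$\varepsilon=c/D$. Since $\sum_{w\in V}d_w\log|\gamma|_w=0$, each $\gamma\in U$ satisfies
$|\gamma|_v\leq e^{-\varepsilon\|\gamma\|}$ for some $v\in V$. Choose $Q$ for this $\varepsilon$.

Let $(\lambda,\mu)$ be a solution, say with $\|\lambda\|\leq\|\mu\|$. For a suitable $v\in V$,
$$|\lambda-1|_v=|\mu|_v\leq e^{-\varepsilon\|\mu\|}\leq e^{-\varepsilon\|\lambda\|}.$$
Theorem \ref{Approx} gives $\|\lambda\|\leq Q^{35D^2}$. It remains to test, for the finitely many such
$\lambda$, whether $1-\lambda\in U$.
\end{proof}

\section{From the solutions to the curves}\label{Curves}

Let $L/K$ be Galois with group isomorphic to a subgroup of $S_3$. Fix $\tau\in\Gal(L/K)$ of order $2$
and $\sigma\in\Gal(L/K)$ of order $3$, whenever such elements exist. Together they generate the group.
A condition involving an element which does not exist is to be omitted. The following theorem covers
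at once the three cases of \cite[Theorems 4.1--4.3]{Kou15}. Its last assertion is from \cite{CL07}.

\begin{theorem}\label{Galois}
If $L$ is the 2--division field of $E/K$, then the roots can be numbered so that
\begin{equation}\label{Conditions}
\tau(\lambda)=1/\lambda,\qquad\sigma(\lambda)=1/\mu.
\end{equation}
These relations imply $\Norm_{L/L^\tau}(\lambda)=1$ and $\Norm_{L/L^\sigma}(-\lambda)=1$.

Conversely, let $\lambda,\mu\in\SuL$ satisfy (\ref{Unit}) and (\ref{Conditions}). Then $j=J(\lambda)$
lies in $\mathcal O_{K,S^{(2)}}$. If also $\omega=j^2(j-1728)^3$ is non--zero and lies in
$K(S,6)_{12}$, then $j$ is the invariant of an elliptic curve over $K$ with good reduction outside
$S^{(6)}$.
\end{theorem}

\begin{proof}
Number the roots so that $\tau$ fixes $e_1$ and $\sigma$ acts as $e_1\mapsto e_2\mapsto e_3$. The
formulas for $\lambda$ and $\mu$ then give (\ref{Conditions}). The two norms are
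$\lambda\cdot\frac1\lambda=1$ and $-\lambda\cdot\frac1{1-\lambda}\cdot\frac{\lambda-1}\lambda=1$.

For the converse, $J(z)=J(1/z)=J(1/(1-z))$ shows that $\tau$ and $\sigma$ fix $j$, so $j\in K$. It is
integral outside $S^{(2)}$ because the denominator $\lambda^2\mu^2$ is an $S_L$--unit. For $u\in K^*$
consider $Y^2=X^3+a_4X+a_6$ with
\begin{equation}\label{Model}
a_4=-3u^2j(j-1728),\qquad a_6=-2u^3j(j-1728)^2.
\end{equation}
This curve has invariant $j$ and discriminant $\Delta_E=1728^2u^6\omega$. By hypothesis we can choose
$u$ so that $12\mid\ord_\pK(\Delta_E)$ for all $\pK\notin S^{(6)}$. For such a $\pK$, rescale the
equation so that $\Delta_E$ is a unit at $\pK$. The identities $(-48a_4)^3=j\Delta_E$ and
$(864a_6)^2=(j-1728)\Delta_E$ show that it is then integral at $\pK$. So the reduction is good.
\end{proof}

The last step is the standard description of twists, as in \cite{CL07}. We include $j=0$ and $j=1728$.

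\begin{proposition}\label{Twists}
For each $j\in K$, the elliptic curves over $K$ with invariant $j$ and good reduction outside $S$ form
a finite and computable set of isomorphism classes.
\end{proposition}

\begin{proof}
Take $(a_4,a_6,n)=(0,1,6)$ if $j=0$, and $(1,0,4)$ if $j=1728$. Otherwise take $n=2$ and $a_4,a_6$ from
(\ref{Model}) with $u=1$. By \cite[X.5.4]{Sil09}, as $t$ runs through $K^*/K^{*n}$ the curves
$$E_t:Y^2=X^3+t^{4/n}a_4X+t^{6/n}a_6$$
represent each isomorphism class with invariant $j$ exactly once. (A term with zero coefficient is
omitted.) Their discriminants are $\Delta_t=t^{12/n}\Delta_1$, and good reduction at $\pK$ forces
$12\mid\ord_\pK(\Delta_t)$. So we only need $t$ in the finite group $K(S',n)$, where
$S'=S\cup\{\pK:\ord_\pK(\Delta_1)\neq0\}$. For each such $t$ we apply Tate's algorithm at the finitely
many primes outside $S$ where the equation is not integral or $\Delta_t$ is not a unit.
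\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
List the fields $L$ of Theorem \ref{FiniteFields} for $\Sigma=S^{(2)}$. In each of them solve
(\ref{Unit}) in $\SuL$ by Theorem \ref{UnitTheorem}, and keep the solutions which satisfy
(\ref{Conditions}). Their values $J(\lambda)$ form a finite subset of $K$. By Proposition
\ref{Legendre} and Theorem \ref{Galois}, this set contains the invariant of every curve with good
reduction outside $S$. Apply Proposition \ref{Twists} to each of its elements.
\end{proof}

\section{Examples}\label{Examples}

\paragraph{The size of the bound.}
Take $L=\QQ$, $V=\{\infty,2,3\}$, $g_1=2$ and $g_2=3$. Then $D=3$, and $\varepsilon=\frac12\log2$ and
$Q=2^{12}$ are valid choices in the proof of Theorem \ref{UnitTheorem}. Every solution therefore has
$\min(\|\lambda\|,\|\mu\|)\leq2^{3780}$. In an actual computation such a bound would first be lowered
by lattice reduction and sieving, as in \cite{Kou15}.

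\paragraph{The primes above 2.}
The converse parts of \cite[Theorems 4.1--4.3]{Kou15} are stated with $\mathcal O_{K,S}$ where Theorem
\ref{Galois} has $\mathcal O_{K,S^{(2)}}$. The two agree when $S$ contains the primes above $2$, and in
general the larger ring is needed. Let $K=\QQ$, $S=\{7\}$, $L=\QQ(\sqrt{-7})$ and
$\pi=(1+\sqrt{-7})/2$. Then $\pi\bar\pi=2$ and $\pi^5=6-\pi$. So $\lambda=(\pi/\bar\pi)^5$ has norm
$1$, and both $\lambda$ and $\mu=\sqrt{-7}/\bar\pi^5$ are $S_L$--units. But
$\ord_2J(\lambda)=8-10=-2$. This does not affect the algorithm, whose last step discards such values.

\end{document}
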